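\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda^{(\alpha)}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{A short proof of Nikiforov's theorem on extremal hypergraph
problems\thanks{\textbf{AMS MSC:} 05C65; 05C35. \textbf{Keywords:}
\textit{uniform hypergraphs; hereditary property; Tur\'an density; largest
eigenvalue; multilinear polynomials.}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $r$-uniform graph $G$ of order $n$ and a real $\alpha\geq1$, let
\[
\la(G)=\max_{|x_1|^\alpha+\cdots+|x_n|^\alpha=1}\;
r!\sum_{\{i_1,\ldots,i_r\}\in E(G)}x_{i_1}\cdots x_{i_r}.
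\]
Nikiforov proved that if $\cP$ is a hereditary property of $r$-graphs and
$\alpha>1$, then
\[
\lim_{n\to\infty}n^{r/\alpha-r}\max\{\la(G):G\in\cP,\ v(G)=n\}
\]
exists and equals the limiting maximum edge density $\pi(\cP)$.

We prove this in a few lines, from the fact that a multilinear polynomial
attains its maximum over a cube at a corner. The proof uses neither
differentiation nor any property of eigenvectors. It treats all $\alpha>1$ at
once and gives an explicit error term.
\end{abstract}

\section{Introduction and main results}

This note concerns two questions about a hereditary property $\cP$ of
$r$-uniform graphs:\medskip

\emph{What is the largest number of edges of a member of $\cP$ with $n$
vertices?}\medskip

\emph{What is the largest eigenvalue that such a member can have?}\medskip

\noindent The central theorem of Nikiforov's paper \cite{Nik13} says that,
suitably normalized, the two answers have the same limit. Our aim is to show
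that this theorem has a very simple reason.

\subsection{Background}

The parameter $\la(G)$ is the largest eigenvalue of $G$ when $\alpha=r$. For
$\alpha=1$ it is the Lagrangian, which goes back to Motzkin and Straus
\cite{MoSt65}, and for general $\alpha>1$ it is due to Keevash, Lenz and Mubayi
\cite{KLM14}. The result that we reprove is Theorem 12 of \cite{Nik13}; see also
\cite[Theorem 9.3]{Nik14a}, and \cite{Nik14b} for $2$-graphs.

The proof in \cite{Nik13} has four stages. Lagrange multipliers and vertex
deletion show that the limit exists. The divergence of $\sum1/(n\log n)$ then
gives infinitely many $n$ for which no entry of an optimal vector is much
smaller than $n^{-1/\alpha}$. For $\alpha\leq r$, two lemmas convert this into a
lower bound on the minimum degree. Finally, monotonicity in $\alpha$ settles the
range $\alpha>r$. Zheng, Li and Su \cite[Theorem 3.3]{ZLS25} extended the
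theorem from edges to copies of a fixed $r$-graph. Their proof, the shortest
that we know of for the full statement, keeps the first three stages and does
not need the fourth.

Two recent papers on $2$-graphs with forbidden subgraphs are closer to our
approach. Li \cite[Theorem 1.7]{Li26} used blow-ups and the removal lemma to
extend the Erd\H{o}s--Stone--Simonovits theorem to graphs with small vertex
weights, and he derived spectral bounds from such weighted results. Closest of
all is the argument of Liu \cite[Section 5]{Liu26}, for $r=\alpha=2$ and a
finite family of forbidden nonbipartite subgraphs. He divides a Perron vector by
its largest entry, keeps the vertices independently with the resulting
probabilities, applies an edge bound to the random induced subgraph, and
estimates the moments of its order.

\subsection{Overview}

Like Liu, we bound a weighted sum over the edges by means of the edge counts of
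induced subgraphs. Two observations reduce this to a few lines, for every $r$,
$\alpha$ and $\cP$. First, a nonnegative unit vector of $l^\alpha$ already lies
in the cube $[0,1]^n$, and this is all that we need to know about its individual
entries. Second, if we subtract from the polynomial of $G$ a suitable multiple
of the polynomial of the complete $r$-graph, then the difference is multilinear,
and at the corners of the cube it is at most a constant independent of $n$.
Hence the same bound holds on the whole cube, and for $\alpha>1$ a constant is
negligible.

The passage from the corners to the whole cube is a classical device (see, e.g.,
\cite{BoHa02}), and is the deterministic counterpart of independent sampling. We
prove it in Section \ref{le}. Thus the only result used without proof in the
main argument is H\"older's inequality.

\subsection{The basics}

Fix $r\geq2$. An $r$\textbf{-graph} $G$ of order $v(G)=n$ has vertex set
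$[n]=\{1,\ldots,n\}$ and a set $E(G)$ of $r$-subsets of $[n]$, its edges. We
write $e(G)=|E(G)|$, and $G[S]$ for the subgraph induced by $S\subseteq[n]$.
As in \cite{Nik13}, the \textbf{polyform} of $G$ is
\[
P_G(\bx)=r!\sum_{\{i_1,\ldots,i_r\}\in E(G)}x_{i_1}\cdots x_{i_r},
\qquad\text{so that}\qquad
\la(G)=\max_{\|\bx\|_\alpha=1}P_G(\bx).
\]
Replacing each $x_i$ by $|x_i|$ does not decrease $P_G$, so this maximum is
attained at a nonnegative vector. We write $(n)_r=n(n-1)\cdots(n-r+1)$.

\subsection{Hereditary properties and their densities}

A \textbf{hereditary property} $\cP$ is a family of $r$-graphs closed under
isomorphism and under taking induced subgraphs. Let $\cP_n$ be the set of its
members of order $n$. For the limits below to make sense, $\cP_n$ is assumed
nonempty for all $n\geq1$. For $n\geq r$, set
\[
\pi_n=\binom nr^{-1}\max_{G\in\cP_n}e(G)
\qquad\text{and}\qquad
\la(\cP,n)=\max_{G\in\cP_n}\la(G).
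\]
The following fact is due to Katona, Nemetz and Simonovits \cite{KNS64}.

\begin{proposition}\label{proKNS}
The sequence $\pi_r,\pi_{r+1},\ldots$ is nonincreasing, and hence has a limit
$\pi(\cP)$.
\end{proposition}

\subsection{The equality of $\la(\cP)$ and $\pi(\cP)$}

Here is Nikiforov's theorem, together with the existence of the limit in it.

\begin{theorem}\label{thmain}
Let $\cP$ be a hereditary property of $r$-graphs and let $\alpha>1$. Then the
limit
\[
\la(\cP)=\lim_{n\to\infty}\la(\cP,n)\,n^{r/\alpha-r}
\]
exists, and $\la(\cP)=\pi(\cP)$.
\end{theorem}

We obtain it by passing to the limit in the following explicit bounds.

\begin{theorem}\label{thbnd}
Let $\cP$ be a hereditary property of $r$-graphs and let $\alpha\geq1$. For all
integers $m,n\geq r$,
\begin{equation}\label{bnd}
\pi_n\,(n)_r\,n^{-r/\alpha}\leq\la(\cP,n)\leq\pi_m\,n^{r-r/\alpha}+m^r.
\end{equation}
\end{theorem}

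Since $\pi(\cP)\leq\pi_n$, the two theorems also give the inequality
$\la(\cP)\leq\la(\cP,n)\,n^{r/\alpha}/(n)_r$ for $\alpha>1$, which is part of
\cite[Theorem 8]{Nik13}.

For $\alpha=1$ the equality in Theorem \ref{thmain} may fail, but the limit
still exists \cite[Theorem 8]{Nik13}. This is not needed for Theorem
\ref{thmain}, and we prove it only for completeness.

\begin{proposition}\label{proone}
For every hereditary property $\cP$ of $r$-graphs, the sequence
$\lambda^{(1)}(\cP,n)$ converges.
\end{proposition}

Section \ref{le} contains our only lemma, Section \ref{pf} the proofs of the
above statements, and Section \ref{CR} some further consequences of the
argument.

\section{\label{le}A lemma about multilinear polynomials}

Call a real polynomial \textbf{multilinear} if it has degree at most one in each
variable. Polyforms and their linear combinations are multilinear.

\begin{lemma}\label{lecube}
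If $F$ is multilinear and $F\leq C$ on $\{0,1\}^n$, then $F\leq C$ on $[0,1]^n$.
\end{lemma}

\begin{proof}
Let $\bx\in[0,1]^n$. With the other variables fixed, $F$ is an affine function
of $x_i$, so $x_i$ can be replaced by one of $0$ and $1$ without decreasing $F$.
Doing this for $i=1,\ldots,n$ leads to a point of $\{0,1\}^n$.
\end{proof}

\section{\label{pf}Proofs}

\begin{proof}[Proof of Proposition \ref{proKNS}]
If $n\geq r$ and $G\in\cP_{n+1}$, then $G-v\in\cP_n$ for every vertex $v$, and
each edge avoids exactly $n+1-r$ vertices. Hence
\[
(n+1-r)\,e(G)=\sum_ve(G-v)\leq(n+1)\,\pi_n\binom nr
=(n+1-r)\,\pi_n\binom{n+1}r,
\]
and so $\pi_{n+1}\leq\pi_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmain} and \ref{thbnd}]
For the lower bound in (\ref{bnd}), take $G\in\cP_n$ with $\pi_n\binom nr$ edges
and evaluate $P_G$ at $(n^{-1/\alpha},\ldots,n^{-1/\alpha})$.

For the upper bound, take any $G\in\cP_n$, let $K$ be the complete $r$-graph on
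$[n]$, and set
\[
F=P_G-\pi_mP_K.
\]
At the indicator vector of a set $S\subseteq[n]$ of size $s$, the value of $F$
is
\[
r!\left(e(G[S])-\pi_m\binom sr\right).
\]
If $s\geq m$, this is at most $0$, because $G[S]\in\cP_s$ and $\pi_s\leq\pi_m$.
If $s<m$, it is at most $r!\binom sr\leq m^r$. By Lemma \ref{lecube}, $F\leq m^r$
on the whole cube. Thus, for every $\bx\in[0,1]^n$,
\begin{equation}\label{key}
P_G(\bx)\leq\pi_mP_K(\bx)+m^r\leq\pi_m(x_1+\cdots+x_n)^r+m^r,
\end{equation}
where the second inequality is seen by expanding the $r$th power. A nonnegative
vector $\bx$ with $\|\bx\|_\alpha=1$ lies in $[0,1]^n$, and H\"older's
inequality gives $x_1+\cdots+x_n\leq n^{1-1/\alpha}$. Hence
$\la(G)\leq\pi_mn^{r-r/\alpha}+m^r$, proving Theorem \ref{thbnd}.

If $\alpha>1$, then $n^{r-r/\alpha}\to\infty$. Dividing (\ref{bnd}) by this
quantity and letting $n\to\infty$ with $m$ fixed, we get
\[
\pi(\cP)\leq\liminf_{n\to\infty}\frac{\la(\cP,n)}{n^{r-r/\alpha}}
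\leq\limsup_{n\to\infty}\frac{\la(\cP,n)}{n^{r-r/\alpha}}\leq\pi_m.
\]
Letting $m\to\infty$ proves Theorem \ref{thmain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proone}]
Write $\lambda_n=\lambda^{(1)}(\cP,n)$. Since $P_G(\bx)\leq\|\bx\|_1^r$, we have
$0\leq\lambda_n\leq1$. Let $n\geq m\geq r$, and choose $G\in\cP_n$ and a
probability vector $\bx$ with $P_G(\bx)=\lambda_n$. Draw $m$ vertices
independently with distribution $\bx$, and let $y_i$ be the proportion of the
draws that are equal to $i$. Then $\by$ is a probability vector whose support
lies in some set of exactly $m$ vertices. This set induces a member of $\cP_m$,
so $P_G(\by)\leq\lambda_m$. For distinct $i_1,\ldots,i_r$, the expectation of
$y_{i_1}\cdots y_{i_r}$ is $(m)_rm^{-r}x_{i_1}\cdots x_{i_r}$. Therefore
\[
(m)_r\,m^{-r}\lambda_n=\mathbb{E}\,P_G(\by)\leq\lambda_m.
\]
Letting first $n\to\infty$ and then $m\to\infty$, we find that
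$\limsup\lambda_n\leq\liminf\lambda_m$.
\end{proof}

\section{\label{CR}Concluding remarks}

The error term in (\ref{bnd}) does not depend on $\alpha$. Hence
$\la(\cP,n)\,n^{r/\alpha-r}$ tends to $\pi(\cP)$ even if $\alpha=\alpha(n)\geq1$
varies with $n$, provided that $n^{1-1/\alpha}\to\infty$. This condition cannot
be weakened in general. Indeed, the property of having at most one edge has
$\pi(\cP)=0$, while $\la(\cP,n)\geq r!\,r^{-r}$ for all $\alpha\geq1$ and
$n\geq r$.

The proof also gives the extension due to Zheng, Li and Su
\cite[Theorem 3.3]{ZLS25}. For an $r$-graph $Q$ of order $q$, replace $e(G)$ by
the number of copies of $Q$ in $G$, and replace $P_G$ by
$q!\sum x_{i_1}\cdots x_{i_q}$, with one term for each copy of $Q$, whose
vertices are $i_1,\ldots,i_q$. This polynomial is multilinear, and each $q$-set
carries at most $q!$ copies. So the proofs of Proposition \ref{proKNS} and of
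Theorems \ref{thmain} and \ref{thbnd} apply with $q$ in place of $r$ and with
error term $q!\,m^q$.

Next, let $G\in\cP_n$ and let $\bp$ be a probability vector on $[n]$. Applying
(\ref{key}) to $\bp/\|\bp\|_\infty$ and using homogeneity, we obtain
\[
P_G(\bp)\leq\pi_m+\left(m\|\bp\|_\infty\right)^r\qquad\text{for all }m\geq r.
\]
This extends Li's weighted theorem \cite[Theorem 1.7]{Li26} to all hereditary
properties of $r$-graphs. In his setting $r=2$, one subgraph is forbidden, and
$\lim\pi_m$ is given by the Erd\H{o}s--Stone--Simonovits theorem.

Finally, (\ref{bnd}) need not give the true rate of convergence. For forests,
with $r=\alpha=2$, we have $\pi_m=2/m$, and the best choice of $m$ gives an
upper bound of order $n^{2/3}$, whereas the maximum eigenvalue is $\sqrt{n-1}$.
This suggests the following question, of which \cite[Theorem 1.9]{Liu26}
addresses a special case.\medskip

\textbf{Problem} \emph{Let $\alpha>1$ and $\gamma>0$. How large can
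$\la(\cP,n)\,n^{r/\alpha-r}-\pi(\cP)$ be for a hereditary property of $r$-graphs
with $\pi_n=\pi(\cP)+O(n^{-\gamma})$?}

\end{document}
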